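\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conservation laws on moving hypersurfaces: a short proof]{A short proof of existence and uniqueness for scalar conservation laws on moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dziuk, Kr\"oner and M\"uller proved that a scalar conservation law on a closed hypersurface with prescribed motion has exactly one entropy solution. We give a short proof which uses no approximating equation or scheme. In kinetic variables the entropy conditions are linear inequalities, one for each monotone test function. Each single inequality is solved by the sign of its own test function, and a separating hyperplane shows that all of them have a common solution. One mollification then shows that this solution is an entropy solution, and it also gives the $L^1$ contraction property.
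\end{abstract}

\maketitle

\section{Introduction}

A substance which is carried along a moving interface, such as a surfactant between two fluids, is transported within the interface and is also compressed or diluted by its motion. If diffusion is neglected, its density obeys a hyperbolic conservation law on a moving surface. Shocks form, and an entropy condition is needed to single out a solution.

Let $\Gamma_t\subset\R^{n+1}$, $0\le t\le T$, be closed hypersurfaces moving with a given velocity $v$, and let $G_T=\bigcup_{0<t<T}\Gamma_t\times\{t\}$. We consider the problem
\begin{equation}\label{pde}
\dot u+u\,\nabla_\Gamma\cdot v+\nabla_\Gamma\cdot\big(f(\cdot,u)\big)=0\quad\text{on }G_T,
\qquad u(\cdot,0)=u_0\quad\text{on }\Gamma_0,
\end{equation}
with the material derivative $\dot u$, the tangential gradient $\nabla_\Gamma$ and a tangential, divergence free flux $f$. The main result of Dziuk, Kr\"oner and M\"uller \cite[Theorems 8.1 and 9.4, Corollary 9.5]{DKM} says that \eqref{pde} has an entropy solution, and that this solution is unique among Kruzhkov entropy solutions. We prove this for all $u_0\in L^\infty(\Gamma_0)$ without a growth condition on $f$. Under the hypotheses of \cite{DKM} we also treat $u_0\in L^1(\Gamma_0)$.

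We first recall the known proofs. In \cite{DKM} existence follows from a parabolic regularization with a specially chosen diffusion matrix, and from uniform estimates for its solution and the first derivatives. Uniqueness follows from Kruzhkov's doubling of variables \cite{Kru}. Chen and Zhang \cite{CZ} have recently extended this method to stochastic forcing. Fixed manifolds were studied earlier by Panov \cite{Pan97} and by Ben-Artzi and LeFloch \cite{BL}. Lengeler and M\"uller \cite{LM} allow time dependent metrics and more general fluxes. They combine parabolic theory, DiPerna's measure-valued solutions \cite{DiP} and doubling of variables, and need no derivative estimates for existence. The kinetic formulation of Lions, Perthame and Tadmor \cite{LPT} allows one to replace doubling by mollification. This was shown by Perthame \cite{Per}, and by Dalibard \cite{Dal} for space dependent fluxes. Kinetic proofs on fixed manifolds are given in \cite{Pan11,GKM,GK}. Existence is obtained in these approaches by solving approximate problems, estimating their solutions and passing to the limit. The same holds for the transport-collapse method \cite{Bre84} and for kinetic relaxation \cite{PT}.

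The point of this paper is that the approximation step can be left out. It is replaced by the explicit formula in Lemma \ref{one} and a separation argument in $\R^m$, which also give the $L^\infty$ bound. We know of no earlier construction of entropy solutions in this way. The other ideas are borrowed. The description by monotone kinetic functions and monotone test functions goes back to Panov \cite{Pan98} and Brenier \cite{Bre09}; see also \cite{Pere}. The separation argument is the usual proof of a minimax theorem \cite{Fan}. Eiter and Lasarzik \cite{EL} use such a theorem in each step of a time discretization to construct energy-variational solutions, and \cite{MWHL} uses the linearity of the relaxed entropy conditions for computation. Lemma \ref{estimate} is Perthame's rigidity estimate, proved with the commutator of Friedrichs \cite{Fri} and DiPerna and Lions \cite{DL}. Its closest predecessor is the rigidity result of Galimberti and Karlsen \cite[Section 4]{GK}. The version given here needs neither a defect measure nor traces in time. No theorem on conservation laws, parabolic equations or transport equations is used without proof.

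Section 2 contains the notation and an integration formula, and Section 3 the two notions of entropy solution from \cite{DKM}. In Section 4 we rewrite them as a linear problem. This problem is solved in Section 5, and its solutions are estimated in Section 6. Existence and uniqueness for \eqref{pde} follow in Sections 7 and 8.

\section{Notation and basic identities}

\begin{assumptions}\label{ass}
Let $\Gamma_0\subset\R^{n+1}$ be a smooth compact hypersurface without boundary. Let $\Phi:\Gamma_0\times[0,T]\to\R^{n+1}$ be smooth, with $\Phi(\cdot,0)=\mathrm{Id}$, and let each $\Phi(\cdot,t)$ be a diffeomorphism onto a hypersurface $\Gamma_t$. The velocity is given by $v(\Phi(\cdot,t),t)=\partial_t\Phi(\cdot,t)$. The flux $f:\overline{G_T}\times\R\to\R^{n+1}$ is of class $C^1$, and its derivative $f_u$ in the last variable is locally Lipschitz. For fixed $t$ and $\xi$ the field $f((\cdot,t),\xi)$ is tangent to $\Gamma_t$ and has zero tangential divergence.
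\end{assumptions}

These assumptions are in force throughout. They follow from \cite[Assumptions 2.1]{DKM}, where all derivatives of $f$ are bounded. We write $\int_{G_T}$ for $\int_0^T\int_{\Gamma_t}$, and we set $\sign 0=0$. In integrals over the initial surface, functions are evaluated at $t=0$.

\subsection{Surface integrals}
Let $\varphi$ be Lipschitz on $\overline{G_T}$ with $\varphi(\cdot,T)=0$. Then
\begin{equation}\label{basic}
\int_{G_T}\big(\dot\varphi+\varphi\,\nabla_\Gamma\cdot v\big)+\int_{\Gamma_0}\varphi=0,
\qquad
\int_{\Gamma_t}f_u(\cdot,\xi)\cdot\nabla_\Gamma\varphi=0 .
\end{equation}
The first identity is the time integral of the Leibniz formula $\frac{d}{dt}\int_{\Gamma_t}\varphi=\int_{\Gamma_t}(\dot\varphi+\varphi\nabla_\Gamma\cdot v)$; see \cite{DE}. The second is the $\xi$-derivative of $\int_{\Gamma_t}f(\cdot,\xi)\cdot\nabla_\Gamma\varphi=0$, which holds by the divergence theorem.

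\subsection{The characteristic field}
We regard the value $\xi$ of the unknown as a further variable and put $Z=G_T\times\R$, $Z_0=\Gamma_0\times\R$. The derivative of $g=g(x,t,\xi)$ along the characteristics of \eqref{pde} is
\[
Xg=\dot g+f_u(\cdot,\xi)\cdot\nabla_\Gamma g-\xi\,(\nabla_\Gamma\cdot v)\,g_\xi .
\]

\begin{lemma}\label{parts}
Let $g$ be Lipschitz on each of the halves $\{\xi>0\}$ and $\{\xi<0\}$ of $\overline Z$, and let $g$ vanish for $t=T$ and for large $|\xi|$. Then, with $Xg$ taken pointwise almost everywhere,
\[
\int_Z Xg+\int_{Z_0}g=0 .
\]
\end{lemma}

\begin{proof}
On each half line we have $-\int\xi g_\xi\,d\xi=\int g\,d\xi$, since the factor $\xi$ removes the boundary term at $0$. Now apply \eqref{basic} to $g(\cdot,\xi)$ and integrate in $\xi$.
\end{proof}

\section{Entropy solutions}

Let $u_0\in L^\infty(\Gamma_0)$ and $u\in L^\infty(G_T)$. For an entropy $\eta$ set $q(\cdot,u)=\int_0^u\eta'(\xi)f_u(\cdot,\xi)\,d\xi$ and
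\[
E(\eta,\varphi)=\int_{G_T}\Big(\eta(u)\dot\varphi+q(\cdot,u)\cdot\nabla_\Gamma\varphi
-\big(u\eta'(u)-\eta(u)\big)\varphi\,\nabla_\Gamma\cdot v\Big)+\int_{\Gamma_0}\eta(u_0)\varphi .
\]
By \eqref{basic}, $E$ is unchanged if a constant is added to $\eta$, or if the lower limit in $q$ is replaced by another constant. We write $\eta_k(u)=|u-k|$ and $\eta_k'(u)=\sign(u-k)$.

\begin{definition}\label{entropy}
The function $u$ is an \emph{entropy solution} of \eqref{pde} if $E(\eta,\varphi)\ge0$ for all convex $\eta\in C^2(\R)$ and all nonnegative $\varphi\in C^1(\overline{G_T})$ with $\varphi(\cdot,T)=0$. It is a \emph{Kruzhkov entropy solution} if $E(\eta_k,\varphi)\ge0$ for all $k\in\R$ and the same $\varphi$.
\end{definition}

These are Definitions 4.3 and 4.5 of \cite{DKM}. Indeed $u\eta_k'(u)-\eta_k(u)=k\sign(u-k)$, and with lower limit $k$ the flux of $\eta_k$ is $\sign(u-k)(f(\cdot,u)-f(\cdot,k))$. By density it makes no difference whether $\varphi$ is taken in $H^1$, $C^1$ or $C^\infty$, and whether $\eta$ is taken in $C^2$ or $C^\infty$. We include the proof of the following standard fact.

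\begin{lemma}\label{same}
The two notions in Definition \ref{entropy} coincide.
\end{lemma}

\begin{proof}
For an entropy solution take $\eta(u)=\sqrt{(u-k)^2+\delta^2}$ and let $\delta\to0$. Dominated convergence gives $E(\eta_k,\varphi)\ge0$.

Conversely let $\eta\in C^2(\R)$ be convex and $R>\max\{\|u\|_\infty,\|u_0\|_\infty\}$. On $(-R,R)$ the function $\eta-\frac12\int_{-R}^R\eta''(k)\,\eta_k\,dk$ is affine. It is therefore a constant plus a nonnegative multiple of $\eta_R$ or $\eta_{-R}$. Since $E$ is linear in $\eta$, vanishes on constants and involves $\eta$ only on $(-R,R)$, the Kruzhkov inequalities imply $E(\eta,\varphi)\ge0$.
\end{proof}

\section{The linear problem}

Put $\sigma=\sign\xi$. A \emph{profile} is a measurable function $s$ on $Z$ or on $Z_0$ which is nondecreasing in $\xi$ and equals $\sigma$ when $|\xi|$ exceeds some constant. In particular $|s|\le1$. Our test functions form the convex cone
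\[
\T=\{\psi\in C^\infty(\overline Z):\ \psi_\xi\ge0,\ \ \psi=0\text{ for }t=T\}.
\]

\begin{definition}
Let $s_0$ be a profile on $Z_0$. A profile $s$ on $Z$ is a \emph{kinetic solution} with initial value $s_0$ if
\begin{equation}\label{linear}
L(s,\psi):=\int_Z(\sigma-s)\,X\psi+\int_{Z_0}(\sigma-s_0)\,\psi\ \ge\ 0\qquad\text{for all }\psi\in\T .
\end{equation}
\end{definition}

Note that $L$ is linear in $\psi$ and affine in the pair $(s,s_0)$.

\begin{lemma}\label{equiv}
A function $u\in L^\infty(G_T)$ is an entropy solution with initial value $u_0\in L^\infty(\Gamma_0)$ if and only if $s=\sign(\xi-u)$ is a kinetic solution with initial value $s_0=\sign(\xi-u_0)$.
\end{lemma}

\begin{proof}
For every continuous function $h$ we have $\int_\R(\sigma-s)h\,d\xi=2\int_0^uh\,d\xi$. We may assume $\eta(0)=0$, and then $\int_0^u\xi\eta''\,d\xi=u\eta'(u)-\eta(u)$. Hence
\begin{equation}\label{LE}
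L\big(s,\eta'(\xi)\varphi\big)=2E(\eta,\varphi)\qquad(\eta\in C^2(\R)).
\end{equation}
So \eqref{linear} implies the entropy inequalities for smooth $\eta$ and $\varphi$, which is enough.

Conversely let $u$ be an entropy solution, $\psi\in\T$ and $R>\max\{\|u\|_\infty,\|u_0\|_\infty\}$. Take a grid $\{k_j\}$ of $[-R,R]$ with its piecewise linear hat functions $h_j\ge0$, and set
\[
\tilde\psi(\cdot,\xi)=\psi(\cdot,-R)+\sum_j\psi_\xi(\cdot,k_j)\int_{-R}^\xi h_j .
\]
Each term of the sum has the form $\eta'(\xi)\varphi$ with $\eta$ and $\varphi$ as in Definition \ref{entropy}. The first term is a sum of two such products with $\eta'=\pm1$, since it is the difference of $\psi(\cdot,-R)+C(T-t)$ and $C(T-t)$, which are nonnegative for large $C$. Thus $L(s,\tilde\psi)\ge0$ by \eqref{LE}. As the mesh size tends to zero, $\tilde\psi\to\psi$ in $C^1(\overline{G_T}\times[-R,R])$, because $\tilde\psi_\xi$ is the piecewise linear interpolant in $\xi$ of the smooth function $\psi_\xi$. Hence $L(s,\psi)\ge0$.
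\end{proof}

\section{Solution of the linear problem}

Fix a profile $s_0$ with $s_0=\sigma$ for $|\xi|>M$. Let $\lambda=\max|\nabla_\Gamma\cdot v|$ and
\[
D=\{(x,t,\xi)\in Z:\ |\xi|\le Me^{\lambda t}\},\qquad D_0=\Gamma_0\times[-M,M].
\]
Let $\K$ be the set of profiles on $Z$ which equal $\sigma$ outside $D$. We first solve \eqref{linear} for one test function at a time.

\begin{lemma}\label{one}
Let $\psi\in\T$. Define $s=\sign\psi$ in $D$ and $s=\sigma$ outside $D$. Then $s\in\K$ and $L(s,\psi)\ge0$.
\end{lemma}

\begin{proof}
Since $\psi$ is nondecreasing in $\xi$, so is $s$. The function $g=|\psi|-\sigma\psi$ is nonnegative, vanishes for $t=T$, and satisfies $Xg=(s-\sigma)X\psi$ almost everywhere in $D$. We have
\[
X\big(e^{-\lambda t}|\xi|\big)=-(\lambda+\nabla_\Gamma\cdot v)\,e^{-\lambda t}|\xi|\le0 ,
\]
so the cut-off $\chi_\delta=\min\{1,(M-e^{-\lambda t}|\xi|)_+/\delta\}$ satisfies $X\chi_\delta\ge0$. Lemma \ref{parts} for $\chi_\delta g$ gives
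\[
\int_Z\chi_\delta\,Xg+\int_{Z_0}\chi_\delta\,g=-\int_Zg\,X\chi_\delta\le0 .
\]
For $\delta\to0$ we obtain $-\int_DXg\ge\int_{D_0}g$. Since $|s_0|\le1$, it follows that
\[
L(s,\psi)=-\int_DXg+\int_{D_0}(\sigma-s_0)\psi\ \ge\ \int_{D_0}\big(|\psi|-s_0\psi\big)\ \ge\ 0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{all}
There is a kinetic solution $s\in\K$ with initial value $s_0$.
\end{lemma}

\begin{proof}
As a subset of $L^2(D)$, the set $\K$ is convex and bounded. It is closed, because the upper limit of a sequence in $\K$ lies in $\K$ and $L^2$ convergence implies convergence of a subsequence almost everywhere. Hence $\K$ is weakly compact. Each $L(\cdot,\psi)$ is affine and weakly continuous on $\K$.

Suppose that the weakly closed sets $\{s\in\K:L(s,\psi)\ge0\}$, $\psi\in\T$, have no common point. Then this is already so for finitely many $\psi_1,\dots,\psi_m$. The compact convex set
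\[
\big\{\big(L(s,\psi_1),\dots,L(s,\psi_m)\big):\ s\in\K\big\}\subset\R^m
\]
is then disjoint from the closed convex cone $[0,\infty)^m$. A strictly separating hyperplane provides $a_1,\dots,a_m\ge0$ with $\sum_ia_iL(s,\psi_i)<0$ for all $s\in\K$. This contradicts Lemma \ref{one} for $\psi=\sum_ia_i\psi_i\in\T$.
\end{proof}

\section{An estimate for the linear problem}

A kinetic solution is monotone in $\xi$, so after smoothing it may serve as its own test function. This gives the only estimate that we need.

\begin{lemma}\label{estimate}
Let $s$ be a kinetic solution with initial value $s_0$. Then for almost every $t\in(0,T)$
\[
e(t):=\int_{\Gamma_t\times\R}(1-s^2)\ \le\ \int_{Z_0}(1-s_0^2)=:e_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.}
Let $p:U\to\Gamma_0$ be a local parametrization with $U\subset\R^n$ open. Then $x=\Phi(p(y),t)$ parametrizes a part of $\Gamma_t$, with a smooth area element $\omega(y,t)>0$. We use the coordinates $t$ and $z=(y,\zeta)$, where $\zeta=\omega\xi$. The measures on $Z$ and $Z_0$ become $dz\,dt$ and $dz$. Monotonicity in $\xi$ becomes monotonicity in $\zeta$, and $\sigma=\sign\zeta$. Since $Xt=1$, we have
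\[
X=\partial_t+b\cdot\nabla
\]
with a field $b$ which is locally Lipschitz on $U\times\R\times[0,T]$. Here and below $\nabla$ and $\dv$ act on $z$ only. Lemma \ref{parts}, applied to $g$ and $\sigma g$ with $g\in C_c^\infty(U\times\R\times(0,T))$, shows that
\begin{equation}\label{divfree}
\dv b=0,\qquad\dv(\sigma b)=0
\end{equation}
in the sense of distributions.

For $t<0$ we set $s=s_0$ and $b=0$. Then \eqref{divfree} holds on $\Omega=U\times\R\times(-\infty,T)$, since it contains no time derivative. The initial term in \eqref{linear} equals $\int_{\{t<0\}}(\sigma-s_0)\partial_t\psi$. Therefore
\begin{equation}\label{local}
\int_\Omega(\sigma-s)\,X\psi\ge0
\end{equation}
for every smooth $\psi$ which is nondecreasing in $\zeta$ and vanishes for $(y,t)$ outside a compact subset of $U\times(-\infty,T)$.

\emph{Step 2: the test function.}
Let $\rho\ge0$ be a smooth even function with integral $1$ and support in the unit ball of $\R^{n+2}$. For small $\eps>0$ we write
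\[
w_\eps=\rho_\eps*w,\qquad\rho_\eps(z,t)=\eps^{-n-3}\rho\big(z/\eps,\,t/\eps^2\big).
\]
The short time scale $\eps^2$ will take care of the jump of $b$ at $t=0$. Let $\varphi=\alpha(y)\theta(t)$ with nonnegative $\alpha\in C_c^\infty(U)$ and $\theta\in C_c^\infty((-\infty,T))$. Then $\psi=(\varphi s_\eps)_\eps$ is admissible in \eqref{local}. We move the outer convolution and the derivatives to the other factor, where the terms with $\sigma$ drop out by \eqref{divfree}. With $r_\eps=\dv(sb)_\eps-b\cdot\nabla s_\eps$ we get
\begin{equation}\label{tested}
0\le\int_\Omega\varphi s_\eps\big(Xs_\eps+r_\eps\big)
=\frac12\int_\Omega(1-s_\eps^2)\,X\varphi+\int_\Omega\varphi s_\eps r_\eps .
\end{equation}
For the equality we used $s_\eps Xs_\eps=-\frac12X(1-s_\eps^2)$ and $\dv b=0$. Both $1-s_\eps^2$ and $r_\eps$ vanish for large $|\zeta|$, so all integrands are supported in a fixed compact set $A\subset\Omega$.

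\emph{Step 3: the limit.}
Because of $\dv b=0$ and $\int\nabla\rho_\eps=0$, we have at $P=(z,t)\in A$
\[
r_\eps(P)=\int\big(s(Q)-s(P)\big)\big(b(Q)-b(P)\big)\cdot\nabla\rho_\eps(P-Q)\,dQ .
\]
Here $\int|\nabla\rho_\eps|\le C/\eps$, and $|P-Q|\le\eps$ on the support of the kernel. If $|t|>\eps^2$, then $P$ and $Q$ lie on the same side of $\{t=0\}$, and so $|b(Q)-b(P)|\le C\eps$. In the layer $|t|\le\eps^2$ we use $|r_\eps|\le C/\eps$. Thus, by the continuity of translations in $L^1$,
\[
\int_A|r_\eps|\le C\sup_{|h|\le\eps}\int_A|s(\cdot+h)-s|+C\eps\longrightarrow0\qquad(\eps\to0).
\]
Since $|s_\eps|\le1$ and $s_\eps\to s$ in $L^1(A)$, \eqref{tested} yields $\int_\Omega(1-s^2)X\varphi\ge0$. In the original variables this reads
\[
\int_Z(1-s^2)\,X\varphi+\int_{Z_0}(1-s_0^2)\,\varphi\ge0 .
\]
We let $\alpha$ run through a finite partition of unity on $\Gamma_0$, subordinate to charts, and add these inequalities. As $X\theta=\theta'$, the result is $\int_0^T\theta'e\,dt+\theta(0)e_0\ge0$. Finally let $\theta$ approximate the indicator function of $[0,t]$ on $[0,T]$, where $t$ is a Lebesgue point of $e$. This gives $e(t)\le e_0$.
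\end{proof}

\section{Existence of an entropy solution}

\begin{theorem}\label{existence}
Let Assumptions \ref{ass} hold and let $u_0\in L^\infty(\Gamma_0)$. Then \eqref{pde} has an entropy solution $u$, and $|u|\le e^{\lambda t}\|u_0\|_{L^\infty(\Gamma_0)}$ with $\lambda=\max|\nabla_\Gamma\cdot v|$.
\end{theorem}

\begin{proof}
Lemma \ref{all} with $s_0=\sign(\xi-u_0)$ and $M=\|u_0\|_{L^\infty(\Gamma_0)}$ provides a kinetic solution $s\in\K$. Here $e_0=0$, so $|s|=1$ almost everywhere by Lemma \ref{estimate}. Since $s$ is nondecreasing in $\xi$, we have $s=\sign(\xi-u)$ almost everywhere, with the measurable function $u=\frac12\int_\R(\sigma-s)\,d\xi$. From $s\in\K$ we get $|u|\le Me^{\lambda t}$. By Lemma \ref{equiv}, $u$ is an entropy solution.
\end{proof}

\section{Uniqueness of the entropy solution}

\begin{theorem}\label{uniqueness}
Let Assumptions \ref{ass} hold. Let $u,\bar u$ be entropy solutions or Kruzhkov entropy solutions of \eqref{pde} with initial values $u_0,\bar u_0\in L^\infty(\Gamma_0)$. Then for almost every $t\in(0,T)$
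\begin{equation}\label{contraction}
\int_{\Gamma_t}|u-\bar u|\le\int_{\Gamma_0}|u_0-\bar u_0| .
\end{equation}
In particular, the solution of Theorem \ref{existence} is unique in both classes.
\end{theorem}

\begin{proof}
By Lemmas \ref{same} and \ref{equiv}, and because $L$ is affine in $(s,s_0)$, the profile
\[
s=\tfrac12\big(\sign(\xi-u)+\sign(\xi-\bar u)\big)
\]
is a kinetic solution. Its initial value is formed from $u_0$ and $\bar u_0$ in the same way. Up to a null set, $1-s^2$ equals $1$ for $\xi$ between $u$ and $\bar u$, and equals $0$ elsewhere. So the inequality of Lemma \ref{estimate} is \eqref{contraction}.
\end{proof}

\begin{remark}
Theorem 8.1 of \cite{DKM} is stated for $u_0\in L^1(\Gamma_0)$, although the definition of an entropy solution there requires $u_0$ and $u$ to be bounded. An unbounded $u_0$ has no bounded solution. To see this, take $\eta(u)=\pm u$ and $\varphi(\Phi(\cdot,t),t)=(1-t/\tau)_+\,\alpha$ with smooth $\alpha\ge0$. For $\tau\to0$ one gets $|\int_{\Gamma_0}u_0\alpha|\le\|u\|_\infty\int_{\Gamma_0}\alpha$. For integrable data the statement therefore takes the following form.
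\end{remark}

\begin{cor}
Assume in addition that $f_u$ is bounded, as in \cite{DKM}, and let $u_0\in L^1(\Gamma_0)$. If bounded initial values converge to $u_0$ in $L^1(\Gamma_0)$, then their entropy solutions converge in $L^1(G_T)$ to a function $u$ which depends only on $u_0$. For all $\varphi$ as in Definition \ref{entropy}, this function satisfies $E(\eta,\varphi)\ge0$ for every convex $\eta\in C^2(\R)$ with bounded $\eta'$, and for every $\eta_k$.
\end{cor}

\begin{proof}
The convergence and the independence of the sequence follow from \eqref{contraction}. If $\eta'$ is bounded, the integrands of $E(\eta,\varphi)$ are continuous functions of $u$ and $u_0$ with at most linear growth. So the inequalities pass to the $L^1$ limit. The case $\eta=\eta_k$ follows as in Lemma \ref{same}.
\end{proof}

\end{document}
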